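# Efficient Fixed Effects Ordered Logit and Proportional Odds Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how precisely the fixed effects cumulative logit model can be estimated from a short panel. The outcome is either ordinal or continuous with an unknown monotone transformation, and the fixed effect may depend on the regressors in any way. We show that comparisons of dichotomized outcomes in two periods, multiplied by functions of the regressors and the remaining outcomes, generate every moment condition that is free of the fixed effect. This yields the tangent space and the semiparametric efficiency bound for any number of periods. The bound has a closed form for ordinal outcomes. For continuous outcomes it is the limit of the ordinal bounds. One explicit estimator attains it in both cases, without smoothness or support conditions on the heterogeneity. Conditional likelihood is efficient for binary outcomes, but this fails with a third category: optimally weighted GMM based on all conditional logit scores can have a variance arbitrarily many times the bound.

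## 1 Introduction

The fixed effects ordered logit model is a standard tool for panel data on life satisfaction, self-reported health and other ordered responses. Its counterpart for continuous outcomes is the fixed effects proportional odds model, in which an unknown increasing function replaces the thresholds. For a binary outcome, the number of successes is sufficient for the fixed effect, and the conditional logit estimator of Chamberlain (1980) is semiparametrically efficient (Hahn, 1997). With more categories no such reduction is available, and the usual estimators dichotomize the outcome. Three questions about this practice have, to our knowledge, remained open.

First, the model may imply moment conditions that no dichotomization reveals. Second, there is no explicit efficiency bound against which to judge the available estimators. This is hardest for continuous outcomes, where both the transformation and the law of the fixed effect are infinite-dimensional. Third, Muris (2017) combines the conditional logit scores of all dichotomizations optimally, but it is not known whether that combination is efficient in the model itself.

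We answer all three. Specifically, we (a) describe all moment conditions that are free of the fixed effect, (b) derive the efficient influence function (EIF) for slopes and thresholds, (c) give an efficient estimator with a consistent variance estimator, and (d) show that estimators built from conditional logit scores can be arbitrarily inefficient.

The first step is to show that pairwise comparisons are complete. They force the joint distribution function of the outcomes to be a divided difference of a function of one variable. A dimension count then settles the ordinal case, and an approximation argument settles the continuous case.

Next, we eliminate the thresholds from these comparisons. What remains is a family of cubic equations in population means. Their influence functions span the orthogonal complement of the tangent space. A pilot estimator can therefore be made efficient by one ridge regression on these equations.

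The gain over existing methods has no upper bound, even with two periods and three categories. Conditional logit scores use the regressors only through their differences over time. The efficient weights also use the levels, because the levels predict the fixed effect.

Section 2 sets out the model, Section 3 derives the bounds, and Section 4 constructs the estimator. Section 5 compares it with conditional likelihood, and Section 6 concludes. Appendix A treats individual-specific thresholds. Appendix B contains the proofs.

**Related Literature:** Dichotomization goes back to McCullagh (1977). It was developed by Agresti and Lang (1993), Das and van Soest (1999), and Baetschmann, Staub and Winkelmann (2015). The closest papers are Muris (2017), who lets the cutoff differ across periods, and Botosaru and Muris (2017) and Botosaru, Muris and Pendakur (2023), who allow unknown time-varying transformations. The pairwise identity in Lemma 2.1 comes from this work. Its completeness, and the efficiency results that follow, are our contribution.

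Bonhomme (2012) eliminates fixed effects by projection and studies efficiency when the conditional likelihood is parametric. Our ordinal formula is an explicit instance of that projection. The continuous case lies outside his setting. Writing logit probabilities as rational functions of the exponentiated fixed effect is a device of Honoré and Weidner (2020), Dobronyi, Gu and Kim (2021), and Davezies, D'Haultfœuille and Laage (2021). Dano (2023) and Davezies, D'Haultfœuille and Mugnier (2023) obtain efficiency bounds for three-period binary models.

We follow Chen and Santos (2018) in identifying overidentifying restrictions with the orthogonal complement of the tangent space. Ridge regularization of infinitely many moments is due to Carrasco and Florens (2000).

## 2 Framework, parameters, and estimands

There are $T\ge2$ periods, and $T$ is fixed. We observe $W=(Y,X)$, where $Y=(Y_1,\dots,Y_T)$ and $X=(X_1,\dots,X_T)$. Write $P$ for the law of $W$ and $\mathbb E_n$ for a sample mean. The logistic distribution function and density are $\Lambda$ and $\lambda$.

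**Assumption S (Sampling).** $W_1,\dots,W_n$ are independent draws from $P$.

**Assumption CL (Cumulative logit).** Given $X$ and an unobserved scalar $\alpha$, the outcomes are independent, and for every cutoff $y\in\mathcal C$,
$$
\mathbb P(Y_t\le y\mid X,\alpha)=\Lambda\big(\gamma_t(y)-X_t'\beta-\alpha\big).
$$

**Assumption Y (Outcome type).** One of the following holds.

1. *Ordinal.* The outcome space is $\mathcal Y=\{0,\dots,J\}$, the cutoffs are $\mathcal C=\{0,\dots,J-1\}$, and each $\gamma_t$ is strictly increasing.
2. *Continuous.* $\mathcal Y=\mathcal C$ is an open interval, each $\gamma_t$ is an increasing bijection from $\mathcal C$ onto $\mathbb R$, and $\mathbb E e^{|\alpha|}<\infty$.

**Assumption R (Regressors).** $X$ is bounded, and $\mathbb E\sum_{t<s}(X_t-X_s)(X_t-X_s)'$ is nonsingular.

These assumptions are maintained throughout. The law of $(X,\alpha)$ is otherwise unrestricted.

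We treat two models together: the *time-invariant* model, with $\gamma_1=\dots=\gamma_T$, and the *time-varying* model, without this restriction. Fix $y_0\in\mathcal C$ and normalize $\gamma_t(y_0)=0$. In the time-varying model this is harmless once the regressors include $T-1$ period dummies.

The target $\theta$ is a coordinate of $\beta$ or a threshold value $\gamma_t(y)$. Results for vectors follow coordinate by coordinate.

### 2.1 Pairwise comparisons

For $t\ne s$ and $y,y'\in\mathcal C$, define
$$
N_{ts}(y,y';b)=e^{X_t'b}\,1\{Y_t\le y,\ Y_s>y'\}.
$$
We omit $b$ when $b=\beta$, and we set
$$
m_{ts}(y,y')=e^{-\gamma_t(y)}N_{ts}(y,y')-e^{-\gamma_s(y')}N_{st}(y',y).
$$

**Lemma 2.1.** $\mathbb E[m_{ts}(y,y')\mid X,\alpha,(Y_u)_{u\ne t,s}]=0$.

Outcomes from other periods are thus valid instruments. An index $\iota$ consists of an ordered pair $t\ne s$, a vector $(y_1,\dots,y_T)\in\mathcal Y^T$ with $y_t,y_s\in\mathcal C$, and a vector $x$. Put
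$$
h_\iota=1\{X\le x\}\prod_{u\ne t,s}1\{Y_u\le y_u\},\qquad
m_\iota=m_{ts}(y_t,y_s)h_\iota,\qquad
n_\iota=e^{-\gamma_t(y_t)}N_{ts}(y_t,y_s)h_\iota .
$$

### 2.2 Pilot estimators

Let $Y_t^0=1\{Y_t>y_0\}$. The pairwise conditional logit estimator $\tilde\beta$ solves $\mathbb E_n\rho(\tilde\beta)=0$, where
$$
\rho(b)=\sum_{t<s}1\{Y^0_t\ne Y^0_s\}(X_t-X_s)\big\{Y^0_t-\Lambda((X_t-X_s)'b)\big\}.
$$
Its influence function is $\varphi_\beta=M^{-1}\rho(\beta)$, with $M=-\mathbb E\,\partial_b\rho(\beta)$.

To estimate $\gamma_t$, use the periods $(c,d)=(1,2)$ in the time-invariant model. In the time-varying model use $(c,d)=(t,t+1)$, reading $T+1$ as $1$. Let
$$
L_t(y;b)=N_{cd}(y,y_0;b),\qquad R_t(y;b)=N_{dc}(y_0,y;b).
$$
Lemma 2.1 gives
$$
e^{\gamma_t(y)}=\mathbb EL_t(y)\big/\mathbb ER_t(y). \tag{2.1}
$$
The sample version at $\tilde\beta$ defines $\tilde\gamma_t(y)$. With $L=L_t(y)$ and $R=R_t(y)$, its influence function is
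$$
\varphi_{t,y}=\frac{L}{\mathbb EL}-\frac{R}{\mathbb ER}
+\Big(\frac{\mathbb E[X_cL]}{\mathbb EL}-\frac{\mathbb E[X_dR]}{\mathbb ER}\Big)'\varphi_\beta . \tag{2.2}
$$
We write $\tilde\theta$ and $\varphi$ for the pilot estimator of $\theta$ and its influence function.

## 3 Semiparametric Efficiency Bound for Slopes and Thresholds

Let $p(dy\mid x,a)$ be the law of $Y$ that Assumption CL assigns to $X=x$ and $\alpha=a$. The moment functions that are free of the fixed effect form the space
$$
\mathcal U=\Big\{\psi\in L^2(P):\ \text{for almost every }x,\ \int\psi(y,x)\,p(dy\mid x,a)=0\ \text{for all }a\in\mathbb R\Big\}.
$$

**Theorem 3.1 (Pairwise comparisons are complete).** *The space $\mathcal U$ is the closed linear span of the functions $m_\iota$. In the ordinal case, at every $x$, there are exactly $(J+1)^T-TJ-1$ linearly independent functions of $Y$ with mean zero for all $a$.*

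The count holds even when some indices $x_t'\beta$ coincide, so discrete regressors need no separate treatment.

The functions $m_\iota$ still involve the thresholds. We substitute (2.1) and clear denominators. Define the bounded vector
$$
Z_\iota(b)=\big(L_t(y_t;b),\,R_t(y_t;b),\,L_s(y_s;b),\,R_s(y_s;b),\,N_{ts}(y_t,y_s;b)h_\iota,\,N_{st}(y_s,y_t;b)h_\iota\big)'
$$
and the cubic $Q(Z)=Z_2Z_3Z_5-Z_1Z_4Z_6$. The model implies
$$
Q\big(\mathbb EZ_\iota(\beta)\big)=0\qquad\text{for all }\iota. \tag{3.1}
$$
Writing $\dot Z_\iota=\partial_bZ_\iota$, the influence function of $Q(\mathbb E_nZ_\iota(\tilde\beta))$ is
$$
\zeta_\iota=\nabla Q(\mathbb EZ_\iota)'\big\{Z_\iota-\mathbb EZ_\iota+\mathbb E[\dot Z_\iota]\varphi_\beta\big\}. \tag{3.2}
$$
Let $\mathcal Z$ be the closed linear span of the $\zeta_\iota$, and let $\Pi_{\mathcal Z}$ be the orthogonal projection onto it.

**Theorem 3.2 (Efficiency bound).** *The tangent space at $P$ is*
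$$
\mathcal T=\{f\in L^2(P):\ \mathbb Ef=0,\ f\perp\mathcal Z\}.
$$
*The efficient influence function and the efficiency bound for $\theta$ are*
$$
\mathbb{EIF}=\varphi-\Pi_{\mathcal Z}\varphi,\qquad V_{\rm eff}=\mathbb E[\mathbb{EIF}^2].
$$
*The limit law of every regular estimator is $N(0,V_{\rm eff})$ convolved with another law. Under subconvex loss, every estimator has local asymptotic minimax risk at least that of $N(0,V_{\rm eff})$.*

Hence (3.1) exhausts the local overidentifying restrictions. The same projection converts any influence function of any other pathwise differentiable parameter into its EIF.

**Remark 3.1.** The law of $\alpha$ given $X$ may be discrete or degenerate. The lower bound uses paths that add a small amount of mass at new values of $\alpha$, which the fixed effects model permits.

### 3.1 Ordinal outcomes

Let $\vartheta$ collect $\beta$ and the free thresholds, and let $z_{tj}=\exp(\gamma_t(j)-x_t'\beta)$. Define a matrix $B=B(x,\vartheta)$, with rows indexed by $y\in\mathcal Y^T$, through the polynomial identity
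$$
p(y\mid x,\log A)\prod_{t=1}^T\prod_{j=0}^{J-1}(z_{tj}+A)=\sum_{k=0}^{TJ}B_{yk}A^k . \tag{3.3}
$$
Let $p(x)$ be the vector of probabilities $\mathbb P(Y=y\mid X=x)$, and set
$$
D=\operatorname{diag}p(x),\qquad \pi=(B'B)^{-1}B'p(x),\qquad
\Omega=D^{-1}-D^{-1}B(B'D^{-1}B)^{-1}B'D^{-1}.
$$
Let $\dot p$ be the matrix whose $l$th column is $(\partial B/\partial\vartheta_l)\pi$.

**Corollary 3.1.** *For ordinal outcomes, $B$ has full column rank. The efficient score for $\vartheta$ at $(y,x)$ is row $y$ of $\Omega\dot p$. The matrix $I=\mathbb E[\dot p'\Omega\dot p]$ is nonsingular, and the efficiency bound is $I^{-1}$.*

**Remark 3.2.** The entries of $B$ are nonnegative. Equation (3.3) therefore says that $Y$ can be generated in two steps. First draw the number $k$ of successes in $TJ$ independent trials with success probabilities $e^\alpha/(z_{tj}+e^\alpha)$. Then draw $Y$ with probabilities proportional to column $k$ of $B$, which is free of $\alpha$. The count $k$ is a latent sufficient statistic. When $J=1$ it equals $\sum_tY_t$, and Corollary 3.1 reduces to Hahn's (1997) result.

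### 3.2 Continuous outcomes

Take nested finite sets $\mathcal C_1\subset\mathcal C_2\subset\cdots$ that contain $y_0$ and have dense union in $\mathcal C$. Grouping the outcome at the cutoffs in $\mathcal C_J$ gives an ordinal model. Denote its EIF and bound by $\mathbb{EIF}_J$ and $V_J$. If $\theta=\gamma_t(y)$, include $y$ in $\mathcal C_1$.

**Corollary 3.2.** *For continuous outcomes, $\mathbb{EIF}_J\to\mathbb{EIF}$ in $L^2(P)$, and $V_J\downarrow V_{\rm eff}$.*

The inequality $V_J\ge V_{\rm eff}$ is immediate, since grouping discards data. The corollary says that no gap remains in the limit. The bound can thus be computed to any accuracy from Corollary 3.1.

## 4 Efficient estimation and inference

Choose a probability measure $\mu$ with full support on the set of indices $\iota$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $\mathbb H=L^2(\mu)$. Let
$$
\hat g(\iota)=Q\big(\mathbb E_nZ_\iota(\tilde\beta)\big).
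$$
Let $\hat\zeta_i\in\mathbb H$ and $\hat\varphi_i$ be $\zeta$ and $\varphi$ evaluated at $W_i$, with $\tilde\beta$ in place of $\beta$ and sample means in place of expectations.

Form the $n\times n$ matrix $\Gamma_{ij}=\langle\hat\zeta_i,\hat\zeta_j\rangle$ and the vector $k_i=\langle\hat\zeta_i,\hat g\rangle$. The integrands are step functions of $\iota$, so these inner products are finite sums. For $\tau_n>0$, define
$$
\hat\theta=\tilde\theta-\hat\varphi'(\Gamma+n\tau_nI_n)^{-1}k,\qquad
\hat V=\frac1n\big|\hat\varphi-\Gamma(\Gamma+n\tau_nI_n)^{-1}\hat\varphi\big|^2 .
$$

**Theorem 4.1.** *Suppose $\tau_n\to0$ and $n\tau_n^3\to\infty$. At every $P$ in the model, $\hat\theta$ is regular and*
$$
\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\mathbb{EIF}(W_i)+o_p(1)\ \xrightarrow{d}\ N(0,V_{\rm eff}).
$$
*Moreover, $\hat V\to V_{\rm eff}$ in probability.*

The choice $\tau_n=n^{-1/4}$ works at every $P$. When $V_{\rm eff}>0$, the interval $\hat\theta\pm1.96(\hat V/n)^{1/2}$ has asymptotic coverage 95%.

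**Remark 4.1.** Clearing denominators in (3.1) makes the moments uniformly bounded, including at extreme cutoffs. This is why the outcome distribution needs no trimming.

## 5 Comparison with conditional likelihood estimators

With $T=2$, the conditional logit score of any dichotomization depends on $X$ only through $\Delta=X_1-X_2$. So does the influence function of any GMM or minimum distance combination of these scores with a constant limiting weight matrix. This covers the estimators of Das and van Soest (1999), Baetschmann, Staub and Winkelmann (2015), and Muris (2017).

Consider the time-invariant model with $T=2$, three categories, one regressor and $y_0=0$. For small $r>0$, let $\beta=\gamma(1)=\log(1/r)$. The population has three groups.

| Group | Probability | $(X_1,X_2)$ | $\alpha$ | Odds of $Y_1\ge1,\ Y_1=2,\ Y_2\ge1,\ Y_2=2$ |
|---|---|---|---|---|
| 1 | $r^2$ | $(1,0)$ | $0$ | $1/r,\ 1,\ 1,\ r$ |
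| 2 | $r$ | $(2,0)$ | $-2\beta$ | $1,\ r,\ r^2,\ r^3$ |
| 3 | $1-r-r^2$ | $(3,1)$ | $-4\beta$ | $r,\ r^2,\ r^3,\ r^4$ |

**Theorem 5.1.** *There is a constant $C$ such that the following holds for all small $r$. The efficiency bound for $\beta$ is at most $Cr^{-2}$. Every regular asymptotically linear estimator of $\beta$ whose influence function depends only on $(Y,\Delta)$ has asymptotic variance at least $C^{-1}r^{-3}$.*

The efficiency of these estimators relative to $\hat\theta$ thus tends to zero. Group 1 is informative about $\beta-\gamma(1)$, and group 3 is informative about $\gamma(1)$. The moment that extracts the latter information is very noisy in group 2. Conditional logit scores must weight groups 2 and 3 alike, because both have $\Delta=2$.

This design is deliberately extreme. It rules out any uniform efficiency guarantee for conditional likelihood, but it does not measure the gain in a typical application.

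## 6 Conclusion

Pairwise comparisons of dichotomized outcomes contain all the information in the fixed effects cumulative logit model, provided they are weighted by suitable functions of the regressors and the remaining outcomes. The weights implicit in conditional likelihood can lose almost all of that information. One ridge regression recovers it asymptotically.

Our attainment result is pointwise in $P$, and we have not studied finite-sample performance. We have also not proved completeness for unbounded counts or for outcomes that are partly discrete and partly continuous.

## Appendix A. Extension: Individual-specific thresholds

Respondents may use the response scale differently. To allow this for ordinal outcomes, replace the equation in Assumption CL by
$$
\mathbb P(Y_t\le j\mid X,\alpha)=\Lambda(\alpha_j-X_t'\beta),\qquad \alpha_0<\dots<\alpha_{J-1},
$$
where the vector $\alpha$ is otherwise unrestricted. Keep only the indices $\iota$ with $y_t=y_s$. Set $\gamma\equiv0$ in $m_\iota$ and $n_\iota$, and take $Q(Z)=Z_5-Z_6$.

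**Corollary A.1.** *Suppose that under $P$ the indices $X_1'\beta,\dots,X_T'\beta$ are almost surely distinct. Then the retained $m_\iota$ have closed span $\mathcal U$. At almost every $x$, the number of linearly independent moment functions is*
$$
(J+1)^T-\sum_{k\ge0}\binom Tk\binom Jk k!\,.
$$
*Theorems 3.2 and 4.1 hold for $\beta$.*

For $T=2$ the count is $J$, one moment for each cutoff.

## Appendix B. Proofs

**Notation.** Constants $C$ may change from line to line. Let $p(y\mid x,a)$ and $p(y\mid x)$ be densities with respect to a common dominating measure, and put $\kappa(x)=\mathbb E[e^{-T|\alpha|}\mid X=x]>0$. Since $|(\log\lambda)'|\le1$, we have $p(y\mid x,a)\le e^{T|a-a'|}p(y\mid x,a')$. Hence
$$
\kappa(x)\,p(y\mid x,a)\le e^{T|a|}\,p(y\mid x). \tag{B.1}
$$
For almost every $x$, the integral defining $\mathcal U$ therefore exists and is continuous in $a$. It follows that $\mathcal U$ is the orthogonal complement of the bounded functions
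$$
e(X)\,\kappa(X)\,p(Y\mid X,a)/p(Y\mid X),\qquad e\text{ bounded},\ a\in\mathbb R. \tag{B.2}
$$
Elements of $\mathcal U$ have mean zero. The centered versions of (B.2) thus have closed span
$$
\mathcal N=\{f\in L^2(P):\ \mathbb Ef=0,\ f\perp\mathcal U\}.
$$

### Proof of Lemma 2.1

Let $A=e^\alpha$, $z_t=e^{\gamma_t(y)-X_t'\beta}$ and $z_s=e^{\gamma_s(y')-X_s'\beta}$. By conditional independence, both terms of $m_{ts}$ have conditional mean $A/\{(z_t+A)(z_s+A)\}$. ∎

### Proof of Theorem 3.1

Lemma 2.1 gives $m_\iota\in\mathcal U$. It remains to show that any $f\in L^2(P)$ orthogonal to all $m_\iota$ is orthogonal to every $\psi\in\mathcal U$.

**Part 1: a recursion.** Fix $x$, and let $\nu(dy)=f(y,x)\,\mathbb P(Y\in dy\mid X=x)$. We show that $\int\psi\,d\nu=0$ for almost every $x$.

Label each cutoff by $z_t=e^{\gamma_t(y_t)-x_t'\beta}$. For a set $S$ of periods, define
$$
K_S(z_S)=\nu(Y_t\le y_t\text{ for all }t\in S),\qquad \bar K_S=K_S\Big/\prod_{t\in S}z_t .
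$$
Orthants in $X$ determine finite signed measures. So, for almost every $x$, the measure $\nu$ annihilates $m_{ts}(y_t,y_s)\prod_{u\in S\setminus\{t,s\}}1\{Y_u\le y_u\}$ for all cutoffs and all $S\ni t,s$. In the continuous case, obtain this on a countable dense set of cutoffs and take limits.

The identity reads $(K_{S\setminus s}-K_S)/z_t=(K_{S\setminus t}-K_S)/z_s$, or equivalently
$$
(z_s-z_t)\,\bar K_S=\bar K_{S\setminus s}-\bar K_{S\setminus t}. \tag{B.3}
$$

**Part 2: ordinal outcomes.** The values $K_S(z_S)$, including the total mass $K_\varnothing$, are linear coordinates for $\nu$. If two entries of $z_S$ differ, (B.3) expresses $\bar K_S$ through smaller sets.

Suppose instead that all entries equal $z$. Then $S$ lies in the set $E_z$ of periods that have $z$ among their cutoffs. Apply (B.3) with $z_t=z_s=z$. It shows that $\bar K_S(z,\dots,z)$ is unchanged when one element of $S$ is exchanged for another element of $E_z$. This value therefore depends only on $z$ and $|S|$. Since $\sum_z|E_z|=TJ$, the solutions of (B.3) form a space of dimension at most $TJ+1$.

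Each $p(\cdot\mid x,a)$ is a solution, with $K_S=\prod_{t\in S}z_t/(z_t+A)$ and $A=e^a$. For fixed $t$, the functions $1$ and $1/(z_{tj}+A)$ span all polynomials in $A$ of degree at most $J$, divided by $\prod_j(z_{tj}+A)$. Their products over $t$ span all polynomials of degree at most $TJ$, divided by the common denominator.

Row rank equals column rank, so the vectors $p(\cdot\mid x,a)$ span a space of dimension $TJ+1$. They therefore span all solutions. Thus $\int\psi\,d\nu=0$, and the count follows.

**Part 3: continuous outcomes.** Write $[w_1,\dots,w_k]\Phi$ for a divided difference. We use four standard facts (de Boor, 2005).

- At distinct nodes it equals $\sum_t\Phi(w_t)/\prod_{s\ne t}(w_t-w_s)$.
- Differentiating with respect to a simple node repeats that node.
- For smooth $\Phi$ it is bounded by $\sup|\Phi^{(k-1)}|/(k-1)!$.
- For $\Phi(w)=w^j$ it is the complete homogeneous symmetric polynomial of degree $j-k+1$ in the nodes, and zero if that degree is negative.

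*Change of variables.* Use the coordinates $w_t=z_t/(1+z_t)\in(0,1)$. Given $\alpha=a$, their density is
$$
\prod_{t=1}^T\frac{1-\sigma}{(1-\sigma w_t)^2},\qquad \sigma=1-e^{-a}<1. \tag{B.4}
$$
Let $p(w)$ be their density given $X=x$. Taking $a=0$ in (B.1) gives $p\ge\kappa(x)$. The density $g=fp$ of $\nu$ belongs to $L^2(1/p)$, and $\psi\in L^2(p)\subset L^2(dw)$.

Expand $\prod_t(1-\sigma w_t)^{-2}=\sum_k\sigma^kH_k(w)$ for $|\sigma|<1$. Here $H_k$ is the complete homogeneous polynomial of degree $k$ in $w_1,w_1,\dots,w_T,w_T$. Since $\psi\in\mathcal U$, we have $\int\psi H_k\,dw=0$ for every $k$. Polynomials are dense in $C^{2T-1}[0,1]$, so the last two facts give
$$
\int\psi(w)\,[w_1,w_1,\dots,w_T,w_T]\Phi\ dw=0\qquad\text{for all }\Phi\in C^\infty[0,1]. \tag{B.5}
$$

*Representation of $g$.* Taking $S=\{t,s\}$ and $z_t=z_s$ in (B.3) shows that all one-dimensional distribution functions of $\nu$ equal one continuous function $F$ on $[0,1]$. At distinct nodes, (B.3) is the recursion defining divided differences, up to sign. So $\bar K_S$ is $(-1)^{|S|-1}$ times the divided difference of $F/z$ in the variable $z$.

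Let $\mathcal O$ be the set of points of $(0,1)^T$ with distinct coordinates. On $\mathcal O$, the joint distribution function of $\nu$ is therefore
$$
K(w)=\sum_tF(w_t)\prod_{s\ne t}\frac{z_s}{z_s-z_t}
=\sum_tF(w_t)\prod_{s\ne t}\Big\{1-w_t+\frac{w_t(w_t-1)}{w_t-w_s}\Big\}.
$$
Expand the last product. A term that takes $1-w_t$ from factor $s$ does not depend on $w_s$. Hence, in the sense of distributions on $\mathcal O$,
$$
g=\partial_1\cdots\partial_T\,[w_1,\dots,w_T]\Phi,\qquad \Phi(w)=\{w(w-1)\}^{T-1}F(w). \tag{B.6}
$$

*Smoothing.* Let $\chi$ be a smooth probability density with compact support in $(0,1)$. For $\varepsilon,b\in(0,1)$, let $\ell_b(w)=(1-\varepsilon)w+\varepsilon b$, applied to each coordinate. Define
$$
g_\varepsilon=\int (g\circ\ell_b)\,\chi(b)\,db,\qquad
\Phi_\varepsilon=(1-\varepsilon)^{1-2T}\int(\Phi\circ\ell_b)\,\chi(b)\,db .
$$
Then $\Phi_\varepsilon\in C^\infty[0,1]$. The map $\ell_b$ sends $\mathcal O$ into itself and multiplies all differences of coordinates by $1-\varepsilon$. So (B.6) gives $g_\varepsilon=[w_1,w_1,\dots,w_T,w_T]\Phi_\varepsilon$ almost everywhere. By (B.5), $\int\psi g_\varepsilon\,dw=0$.

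*Passing to the limit.* We have $1-\sigma\ell_b(w_t)\ge(1-\varepsilon)(1-\sigma w_t)$. Averaging (B.4) over $\alpha$ gives $p\circ\ell_b\le(1-\varepsilon)^{-2T}p$. For any $u\in L^2(1/p)$, a change of variables now yields
$$
\int\frac{(u\circ\ell_b)^2}{p}\,dw\le(1-\varepsilon)^{-3T}\int\frac{u^2}{p}\,dw .
$$
The smoothing operators are thus uniformly bounded on $L^2(1/p)$ for $\varepsilon\le1/2$. They converge to the identity on $C([0,1]^T)$, which is dense because $1/p$ is bounded. Hence $g_\varepsilon\to g$ in $L^2(1/p)$. Cauchy–Schwarz gives $\int\psi g\,dw=0$. ∎

### Proof of Theorem 3.2

**Part 1: paths.** Write $V_t=X_t'\beta+\alpha+U_t$, with $U_t$ independent logistic errors, so that $\{Y_t\le y\}=\{V_t\le\gamma_t(y)\}$. Take a vector $b$ and functions $\delta_t\in C_c^\infty(\mathbb R)$ with $\delta_t(0)=0$. In the time-invariant model take them equal. Perturb the parameters to $\beta+\varepsilon b$ and $\gamma_t+\varepsilon\,\delta_t\circ\gamma_t$.

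The same observed law results if we keep the map from $V$ to $Y$ fixed and multiply the conditional density of $V$ by
$$
\prod_t\frac{\lambda\big(U_t+\varepsilon\{\delta_t(V_t)-X_t'b\}\big)}{\lambda(U_t)}\,\{1+\varepsilon\delta_t'(V_t)\}.
$$
The first two derivatives of $\log\lambda$ are bounded. The observed likelihood ratio is therefore $1+\varepsilon S_{b,\delta}+O(\varepsilon^2)$ uniformly, where
$$
S_{b,\delta}=\sum_t\mathbb E\big[\delta_t'(V_t)+\{\delta_t(V_t)-X_t'b\}\{1-2\Lambda(U_t)\}\mid W\big]. \tag{B.7}
$$

Next let $q$ be a finite sum of functions (B.2), with $e_l\ge0$ and points $a_l$. Multiply the law of $(X,\alpha)$ by $1-\varepsilon\mathbb Eq$, and add mass $\varepsilon e_l(x)\kappa(x)P_X(dx)$ at $\alpha=a_l$ for each $l$.

The two perturbations together stay in the model for small $\varepsilon\ge0$. By (B.1), their likelihood ratio is $1+\varepsilon f+O(\varepsilon^2)$ uniformly, with bounded score $f=S_{b,\delta}+q-\mathbb Eq$. These scores form a convex cone. Its closed span $\mathcal T_0$ contains $\mathcal N$.

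Differentiate $\mathbb E\rho(\beta)=0$, (2.1) and (3.1) along the path. This gives
$$
\mathbb E[f\varphi_\beta]=b,\qquad \mathbb E[f\varphi_{t,y}]=\delta_t(\gamma_t(y)),\qquad \mathbb E[f\zeta_\iota]=0. \tag{B.8}
$$
All estimating functions are bounded and smooth in $\beta$. The same differentiation thus applies to any path in the model that is differentiable in quadratic mean. So $\varphi$ is a gradient of $\theta$, and every score is orthogonal to $\mathcal Z$.

**Part 2: matching a direction.** Conversely, let $f\in L^2(P)$ have mean zero and be orthogonal to $\mathcal Z$. Define $b$ and $\delta_t$ by the first two equations in (B.8). In the time-invariant model the $\delta_t$ coincide. We show that $f\in\mathcal T_0$.

Write $Q(Z)=Z_1Z_3\{(Z_2/Z_1)Z_5-(Z_4/Z_3)Z_6\}$. Differentiation and Lemma 2.1 give
$$
\frac{\zeta_\iota}{\mathbb EL_t(y_t)\,\mathbb EL_s(y_s)}
=m_\iota+\mathbb E[n_\iota(X_t-X_s)]'\varphi_\beta-\mathbb E[n_\iota]\,(\varphi_{t,y_t}-\varphi_{s,y_s}). \tag{B.9}
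$$
Take $(t,s)=(c,d)$, $y_t=y_s=y_0$, and let $h_\iota\to1$. By (2.2), the right side becomes a positive multiple of $\varphi_{d,y_0}$. Hence $\delta_t(0)=0$ for every $t$.

Suppose that $S_{b,\delta}$ belongs to $\mathcal T_0$ and satisfies (B.8). Then $f-S_{b,\delta}$ is orthogonal to $\varphi_\beta$, to all $\varphi_{t,y}$ and to all $\zeta_\iota$. By (B.9) it is orthogonal to all $m_\iota$. Theorem 3.1 places it in $\mathcal N$, so $f\in\mathcal T_0$.

In the ordinal case the supposition holds, because finitely many values of $\delta_t$ can be interpolated smoothly.

**Part 3: regularity of $\delta_t$ in the continuous case.** By (2.2),
$$
\delta_t(v)=\frac{\mathbb E[(f+X_c'b)\,\omega_-1\{V_c\le v\}]}{\mathbb E[\omega_-1\{V_c\le v\}]}
-\frac{\mathbb E[(f+X_d'b)\,\omega_+1\{V_c>v\}]}{\mathbb E[\omega_+1\{V_c>v\}]},
$$
where $\omega_-=e^{X_c'\beta}1\{V_d>0\}$ and $\omega_+=e^{X_d'\beta}1\{V_d\le0\}$.

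We have $e^{-|u|}\lambda(v)\le\lambda(v-u)\le e^{|u|}\lambda(v)$ and $\mathbb Ee^{|\alpha|}<\infty$. So the density of each $V_t$ lies between $C^{-1}\lambda$ and $C\lambda$. By conditional independence, so do the densities of the measures $\mathbb E[\omega_\pm1\{V_c\in\cdot\}]$.

The first ratio therefore has the form $A(v)=\int_{-\infty}^vg_1\big/\int_{-\infty}^vg_0$, with $C^{-1}\lambda\le g_0\le C\lambda$ and $g_1/\lambda\in L^2(\lambda)$. Hardy's inequality states that
$$
\int_0^1\Big(\frac1u\int_0^u|h|\Big)^2du\le4\int_0^1h^2 .
$$
In the variable $u=\Lambda(v)$ it gives $A\in L^2(\lambda)$. The function $A$ is locally absolutely continuous. Since $\lambda\le\Lambda$,
$$
|A'|=\frac{|g_1-Ag_0|}{\int_{-\infty}^vg_0}\le C\Big(\frac{|g_1|}{\lambda}+|A|\Big).
$$
The second ratio is handled symmetrically. Thus $\delta_t$ and $\delta_t'$ both lie in $L^2(\lambda)$.

By truncation and mollification, $C_c^\infty(\mathbb R)$ is dense for the norm $\|\delta\|_{L^2(\lambda)}+\|\delta'\|_{L^2(\lambda)}$. Point evaluation is continuous in this norm, so the approximations can be chosen to vanish at zero. The map $\delta\mapsto S_{b,\delta}$ in (B.7) is also continuous into $L^2(P)$. Passing to the limit shows that $S_{b,\delta}\in\mathcal T_0$ and that it satisfies (B.8). Hence $\mathcal T_0=\mathcal T$.

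**Part 4: the bound.** The EIF is the projection of $\varphi$ on $\mathcal T$, which is $\varphi-\Pi_{\mathcal Z}\varphi$. Theorems 25.20 and 25.21 of van der Vaart (1998) give the stated convolution and minimax conclusions for any parameter that is differentiable relative to a convex cone of scores. Part 1 verifies this hypothesis. ∎

### Proof of Corollary 3.1

Part 2 of the proof of Theorem 3.1 gives (3.3) and shows that $B$ has rank $TJ+1$. Averaging (3.3), after dividing by the denominator, gives $p(x)=B\pi$. Also, $\psi\in\mathcal U$ if and only if $B'\psi(\cdot,x)=0$ for almost every $x$.

By the proof of Theorem 3.2, the nuisance tangent space is $\mathcal N$. The efficient score is therefore the projection on $\mathcal U$ of the parametric score $D^{-1}\partial_\vartheta p$. At each $x$ this is a least squares projection with weights $D$, and it equals $\Omega\,\partial_\vartheta p$. Now $\partial_\vartheta p=\dot p+B\,\partial_\vartheta\pi$, while $\Omega B=0$ and $\Omega D\Omega=\Omega$. This gives the score and its variance $I$.

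The pilot influence function for $\vartheta$ is a gradient. Its covariance with the efficient score is thus the identity matrix, so $I$ is nonsingular. ∎

### Proof of Corollary 3.2

The grouped model has the same $\varphi$. Its space $\mathcal Z_J$ is spanned by the $\zeta_\iota$ with cutoffs in $\mathcal C_J$, where indicators for other periods may also be omitted. These spaces increase with $J$. Their union is dense in $\mathcal Z$, because $\zeta_\iota$ is $L^2(P)$-continuous in the cutoffs. Hence $\Pi_{\mathcal Z_J}\varphi\to\Pi_{\mathcal Z}\varphi$. Apply Theorem 3.2 to both models. ∎

### Proof of Theorem 4.1

Write $\tau=\tau_n$, and let $\|\cdot\|$ denote the norm of $\mathbb H$ or the operator norm.

**Part 1: expansions.** The function $\rho$ is the gradient of a concave criterion. It has locally bounded derivatives, and $M$ is positive definite by Assumption R. So $\tilde\beta$ is consistent, and Taylor expansion gives $\tilde\beta-\beta=\mathbb E_n\varphi_\beta+O_p(n^{-1})$. Likewise $\tilde\theta-\theta=\mathbb E_n\varphi+O_p(n^{-1})$.

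Near $\beta$, the vector $Z_\iota(b)$ and its first two derivatives are bounded uniformly in $\iota$. Their centered sample means at $\beta$ have fourth moments at most $Cn^{-2}$. By Fubini's theorem, their $L^4(\mu)$ norms are $O_p(n^{-1/2})$. Expanding first in $b$ and then in the argument of $Q$ gives
$$
\|\hat g-\mathbb E_n\zeta\|=O_p(n^{-1}),\qquad
\max_i\big\{\|\hat\zeta_i-\zeta(W_i)\|+|\hat\varphi_i-\varphi(W_i)|\big\}=O_p(n^{-1/2}). \tag{B.10}
$$
In particular, $\|\hat g\|=O_p(n^{-1/2})$.

**Part 2: the population regression.** Let $\Sigma=\mathbb E[\zeta\otimes\zeta]$, $\varrho=\mathbb E[\varphi\zeta]$ and $\xi_\tau=(\Sigma+\tau)^{-1}\varrho$. Then $\xi_\tau$ minimizes
$$
\mathbb E(\varphi-\langle\xi,\zeta\rangle)^2+\tau\|\xi\|^2,
$$
so $\|\xi_\tau\|\le C\tau^{-1/2}$.

The variables $\langle\xi,\zeta\rangle$ lie in $\mathcal Z$ and are dense there. Indeed, if $f$ is orthogonal to all of them, then $\mathbb E[f\zeta_\iota]=0$ for $\mu$-almost every $\iota$, hence on a dense set. Continuity in the cutoffs and right-continuity in $x$ extend this to all $\iota$.

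The minimized criterion therefore tends to $V_{\rm eff}$ as $\tau\to0$. By Pythagoras' theorem,
$$
\langle\xi_\tau,\zeta\rangle\to\Pi_{\mathcal Z}\varphi\quad\text{in }L^2(P). \tag{B.11}
$$

**Part 3: the sample regression.** Let $\hat\Sigma=\mathbb E_n[\hat\zeta\otimes\hat\zeta]$, $\hat\varrho=\mathbb E_n[\hat\varphi\hat\zeta]$ and $\hat\xi=(\hat\Sigma+\tau)^{-1}\hat\varrho$. The dual form of ridge regression gives
$$
\hat\theta=\tilde\theta-\langle\hat\xi,\hat g\rangle,\qquad
\hat V=\mathbb E_n(\hat\varphi-\langle\hat\xi,\hat\zeta\rangle)^2 .
$$
Boundedness, Chebyshev's inequality in Hilbert–Schmidt norm and (B.10) give $\|\hat\Sigma-\Sigma\|+\|\hat\varrho-\varrho\|=O_p(n^{-1/2})$. Consequently
$$
\hat\xi-\xi_\tau=(\hat\Sigma+\tau)^{-1}\{\hat\varrho-\varrho-(\hat\Sigma-\Sigma)\xi_\tau\}=O_p(n^{-1/2}\tau^{-3/2})=o_p(1).
$$
It follows that
$$
\sqrt n\,\langle\hat\xi,\hat g\rangle
=\sqrt n\,\mathbb E_n\langle\xi_\tau,\zeta\rangle+o_p(1)+O_p\big((n\tau)^{-1/2}\big)
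=\sqrt n\,\mathbb E_n\Pi_{\mathcal Z}\varphi+o_p(1).
$$
The last step uses (B.11) and Chebyshev's inequality. This proves the expansion. Regularity follows from Le Cam's third lemma, since the EIF is a gradient.

The same bounds, with Markov's inequality applied to (B.11), give $\mathbb E_n(\hat\varphi-\langle\hat\xi,\hat\zeta\rangle-\mathbb{EIF})^2=o_p(1)$. Hence $\hat V\to V_{\rm eff}$ in probability. ∎

### Proof of Theorem 5.1

Write $\eta=\gamma(1)$, and let $G_j$ indicate group $j$. Each $G_j$ is a function of $X$.

**Part 1: upper bound.** By Lemma 2.1, the following functions have mean zero throughout the model:
$$
\begin{aligned}
\psi_1&=G_1\big(e^{\beta-\eta}1\{Y_1\le1,Y_2\ge1\}-1\{Y_1=2,Y_2=0\}\big),\\
\psi_3&=G_3\big(e^{2\beta-\eta}1\{Y_1=1,Y_2\ge1\}+e^{-\eta}1\{Y_1\ge1,Y_2=0\}-1\{Y_1=2,Y_2=0\}\big).
\end{aligned}
$$
Indeed, $\psi_1=G_1m_{12}(1,0)$ and $\psi_3=G_3e^{-\beta}\{m_{12}(1,0)-e^{-\eta}m_{12}(0,0)\}$.

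From the table, $\mathbb E\psi_1^2=r^2/2$ and $\mathbb E\psi_3^2=2r^2+O(r^3)$. The expected Jacobian with respect to $(\beta,\eta)$ is
$$
r^2\begin{pmatrix}1/4&-1/4\\ O(r)&-1+O(r)\end{pmatrix}.
$$
The associated method of moments influence function is a gradient and has variance $O(r^{-2})$. So $V_{\rm eff}=O(r^{-2})$.

**Part 2: lower bound.** Increase both $\beta$ and $\eta$ at unit speed. Shift $\alpha$ in group $j$ so that the four log odds in the table move at speeds
$$
(c_j,\ c_j-1,\ c_j-\Delta,\ c_j-\Delta-1).
$$
Let $f$ be the score of this path. Any influence function $\phi(Y,\Delta)$ as in the theorem is a gradient, so $\mathbb E[\phi f]=1$. By Cauchy–Schwarz,
$$
\mathbb E\phi^2\ge1/I_\Delta,\qquad I_\Delta=\mathbb E\big[\mathbb E[f\mid Y,\Delta]^2\big].
$$
Here $I_\Delta$ is the sum, over cells of $(Y,\Delta)$, of the squared derivative of the cell probability divided by that probability.

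Take $c_1=1$. In group 1 the speeds are $(1,0,0,-1)$, so the conditional Fisher information is $O(r)$. The cells with $\Delta=1$ contribute $O(r^3)$.

Choose $c_2$ and $c_3$ so that the law of $Y_1$ given $\Delta=2$ has zero derivative. After division by $r$ and $r^2$ respectively, the two equations are
$$
\frac{c_2}{4}+\frac{1-r-r^2}{(1+r)^2}\,c_3=0,\qquad
\frac{c_2-1}{(1+r)^2}+\frac{1-r-r^2}{(1+r^2)^2}\,(c_3-1)=0 .
$$
Their solution tends to $(8/3,-2/3)$.

If $o$ denotes the odds of $Y_t\ge1$, the three category probabilities are
$$
\frac1{1+o},\qquad \frac{o(1-e^{-\eta})}{(1+o)(1+oe^{-\eta})},\qquad \frac{oe^{-\eta}}{1+oe^{-\eta}} .
$$
Their logarithmic derivatives along the path stay bounded as $r\to0$. So $f$ is bounded uniformly in $r$.

Since $\mathbb P(\Delta=2,Y_2\ge1)\le2r^3$, the cells in this event contribute $O(r^3)$. Each remaining cell $\{\Delta=2,Y_1=j,Y_2=0\}$ has probability at least $C^{-1}r^2$. Its derivative is minus that of $\mathbb P(\Delta=2,Y_1=j,Y_2\ge1)$, and so is $O(r^3)$. These cells contribute $O(r^4)$. Hence $I_\Delta=O(r^3)$. ∎

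### Proof of Corollary A.1

Put $z_t=e^{-x_t'\beta}$, and define $K_S(y_S)$ as before. Lemma 2.1 and recursion (B.3) hold for pairs with $y_t=y_s$. The $z_t$ are distinct. A solution is therefore determined by the values $K_S(y_S)$ whose cutoffs are all different. There are $\sum_k\binom Tk\binom Jk k!$ such values.

For $\nu=p(\cdot\mid x,a)$, these values are $\prod_{t\in S}z_t/(z_t+e^{-a_{y_t}})$. For each $j$, the functions $1$ and $z_t/(z_t+e^{-a_j})$, $t=1,\dots,T$, are linearly independent. Distinct products with one factor for each $j$ are thus linearly independent. They are analytic, so they remain independent on the open set $a_0<\dots<a_{J-1}$. The likelihoods therefore span all solutions, which proves completeness and the count.

In (B.2), now take $\kappa(x)=\min_yp(y\mid x)$. Use the paths in the proof of Theorem 3.2 with $\delta=0$. Identity (B.9) becomes
$$
\zeta_\iota=m_\iota+\mathbb E[n_\iota(X_t-X_s)]'\varphi_\beta .
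$$
If $f\perp\mathcal Z$ has mean zero, subtract the slope score in the direction $b=\mathbb E[f\varphi_\beta]$. The difference is orthogonal to every $m_\iota$ and so lies in $\mathcal N$. This gives Theorem 3.2. The proof of Theorem 4.1 applies without change. ∎
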